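\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ts}{\theta_{\star}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
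\newcommand{\cM}{\mathcal{M}_{+}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Cat}{C_{\mathrm{Cat}}}
\newcommand{\intv}[1]{[\![#1]\!]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Continuous-time polymers to the Critical SHF\\ via a scalar two-body kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Surendranath~\cite{sur} showed that, in the critical window, the correlation functions of two-dimensional continuous-time polymers in a correlated Brownian environment converge strongly to the delta-Bose gas semigroup, and deduced convergence to the Critical Stochastic Heat Flow (SHF). We give a short proof of both results. In momentum space, the repeated collisions of a pair of particles sum to a scalar kernel. This kernel is bounded by a geometric series, and its limit can be read off from one integral equation. Every diagram then converges by dominated convergence. The same resolvent bound yields tightness. The covariance needs only a first logarithmic moment, rather than a second.
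\end{abstract}

\tableofcontents

\section{Introduction}

A directed polymer is a random walk whose law is reweighted by the energy it collects from a random environment. The model goes back to Huse and Henley~\cite{hh}; see~\cite{comets} for an account. Its partition function is a lattice version of the solution of the Stochastic Heat Equation (SHE)
\[
\partial_t Z=\tfrac12\Delta Z+\sqrt{\beta}\,Z\,\dot W ,
\]
where $\dot W$ is space-time white noise. In one dimension, the partition function converges to this solution when the disorder is suitably weakened~\cite{akq}. In two dimensions the equation has no classical solution. At lattice spacing $\e$, the relevant couplings are of order $1/|\log\e|$, and a transition occurs on that scale~\cite{csz17}. In a window around the transition, Caravenna, Sun and Zygouras~\cite{csz23} obtained a measure-valued scaling limit, the \emph{Critical Stochastic Heat Flow}.

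The $n$-th moment of the SHF is given by the semigroup $\cQ^{\intv n,\ts}(t)$ of the delta-Bose gas on $L^2(\R^{2n})$. Its Hamiltonian is a renormalization, with parameter $\ts\in\R$, of the formal expression $-\frac12\Delta-\beta\sum_{i<j}\delta(x_i-x_j)$; see~\cite{dft,rajeev,dr}. The second and third moments were found in~\cite{bc} and~\cite{csz19}. Gu, Quastel and Tsai~\cite{gqt} treated all moments of the mollified SHE by expanding the resolvent in diagrams; see also~\cite{gh}.

Tsai~\cite{tsai} then showed that four moments and a few structural properties determine the flow. Let $\cM$ be the space of locally finite positive Borel measures on $\R^2\times\R^2$ with the vague topology, and let $\R^2_{\le}\coloneqq\{(s,t)\in\R^2:s\le t\}$. For $\mu,\mu'\in\cM$ and $v\ge0$, put $\langle h,\mu h'\rangle\coloneqq\int h(x)h'(x')\,\mu(\mathrm{d}x,\mathrm{d}x')$ and
\[
(\mu\bullet_v\mu')(\mathrm{d}x,\mathrm{d}x')\coloneqq\int_{y,y'}\mu(\mathrm{d}x,\mathrm{d}y)\,v(y-y')\,\mu'(\mathrm{d}y',\mathrm{d}x').
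\]

\begin{definition}[{\cite[Definition 1.2]{tsai}}]\label{def:shf}
An $\mathsf{SHF}(\ts)$ is a process $\cZ$ with the following properties.
\begin{enumerate}[(i),nosep]
\item Its paths lie in $C(\R^2_\le,\cM)$.
\item For $t_0<t_1<t_2$, there are non-negative continuous $v_\ell\in L^2(\R^2)$, whose convolution operators are bounded on $L^2(\R^2)$ and tend strongly to the identity, such that $\cZ_{t_0,t_1}\bullet_{v_\ell}\cZ_{t_1,t_2}$ is locally finite and tends to $\cZ_{t_0,t_2}$ vaguely in probability.
\item For $t_0<\dots<t_k$, the measures $\cZ_{t_0,t_1},\dots,\cZ_{t_{k-1},t_k}$ are independent.
\item For $n\le4$, $s<t$ and $h_i,h_i'\in L^2(\R^2)$,
\[
\E\prod_{i=1}^n\langle h_i,\cZ_{s,t}h_i'\rangle=\Big\langle\bigotimes_{i=1}^n h_i,\ \cQ^{\intv n,\ts}(t-s)\bigotimes_{i=1}^n h_i'\Big\rangle .
\]
\end{enumerate}
\end{definition}

By~\cite[Theorem 1.3]{tsai}, any two such processes have the same law. Surendranath~\cite{sur} used this to prove that continuous-time polymers in a correlated Brownian environment converge to the SHF. The main theorem of that work is the strong convergence of all the moment semigroups. Two later papers treat related models. Drillick, Hou and Parekh~\cite{dhp} prove finite-dimensional convergence for a wide class of linear flows with finite-range correlations. Cao, Rang and Wu~\cite{crw} treat the discrete-time simple random walk with non-summable correlations, combining the resolvent method with a spectral analysis of the two-body operator. Neither setting contains that of~\cite{sur}, where the jumps and the correlations may both have heavy tails. The purpose of this paper is to give an elementary proof of the results of~\cite{sur}.

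\subsection{The model and main results}

Let $S$ be the random walk on $\Z^2$ that jumps at rate one with jump law $\nu$. Let $\{\mathcal B_t(z)\}_{t\in\R,\,z\in\Z^2}$ be jointly Gaussian two-sided Brownian motions, independent of $S$, with $\mathrm{d}\langle\mathcal B(z),\mathcal B(z')\rangle_t=\kappa(z-z')\dd t$.

\begin{assumption}
The jump law and the covariance satisfy:
\begin{enumerate}[(1),nosep]
\item $\nu$ is symmetric, its support generates $\Z^2$, its covariance matrix is the identity, and $\sum_m|m|^{2+\delta}\nu(m)<\infty$ for some $\delta\in(0,1)$.
\item $\kappa$ is symmetric, non-negative and non-negative definite, $\sum_z\kappa(z)=1$, and
\begin{equation}\label{eq:log}
\sum_{z\in\Z^2}\kappa(z)\log(2+|z|)<\infty .
\end{equation}
\end{enumerate}
\end{assumption}

These are the hypotheses of~\cite{sur}, except that there $\kappa(z)(\log|z-z'|)^2\kappa(z')$ is required to be summable over $z\ne z'$. That condition implies~\eqref{eq:log}, because $\kappa(0)>0$. Set
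\[
\Psi(k)\coloneqq\sum_m\nu(m)\big(1-\cos(k\cdot m)\big),\qquad
\hk(k)\coloneqq\sum_z\kappa(z)e^{\im k\cdot z},\qquad \T\coloneqq[-\pi,\pi)^2 .
\]
The function $\hk$ is real and even, and $|\hk|\le1=\hk(0)$. Fix $\theta\in\R$ and let
\[
\beta_\e\coloneqq\frac{2\pi}{|\log\e|}\Big(1+\frac{\theta}{|\log\e|}\Big),
\]
where $\e$ is always small enough that $\beta_\e>0$. For $x,x'\in\e\Z^2$ and $s\le t$, the rescaled point-to-point partition function is
\[
\cZ^\e_{s,t}(x,x')\coloneqq\frac1{\e^2}\,\mathbb E\Big[e^{\sqrt{\beta_\e}\int_{s/\e^2}^{t/\e^2}\mathrm{d}\mathcal B_u(S_u)-\frac{\beta_\e\kappa(0)(t-s)}{2\e^2}}\,\ind{\e S_{t/\e^2}=x'}\,\Big|\,\e S_{s/\e^2}=x\Big].
\]
Here $\mathbb E$ averages over the walk, while $\E$ will average over the environment. Each lattice site carries mass $\e^2$, and $\cZ^\e_{s,t}$ is normalized as a kernel with respect to this measure. Gaussian integration and the Feynman--Kac formula show that $\E\prod_{i=1}^n\cZ^\e_{s,s+t}(x_i,x_i')$ is the kernel of $e^{-t\cH_\e}$ on $\ell^2((\e\Z^2)^n)$, where $\cH_\e$ is the bounded self-adjoint operator
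\[
\cH_\e\coloneqq-\sum_{i=1}^n\mathcal L_\e^{(i)}-\beta_\e\sum_{i<j}\e^{-2}\kappa\Big(\frac{x_i-x_j}{\e}\Big)
\]
and $\mathcal L_\e$ generates $\e S_{t/\e^2}$. We extend all kernels so that they are constant on the cells $x+[0,\e)^2$. Then $\cZ^\e_{s,t}$ is the density of an element of $\cM$, and $e^{-t\cH_\e}$ becomes an operator $\cQ_\e^{\intv n,\theta}(t)$ on $L^2(\R^{2n})$.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and $f\in L^2(\R^{2n})$,
\[
\lim_{\e\to0}\,\norm{\cQ_\e^{\intv n,\theta}(t)f-\cQ^{\intv n,\ts}(t)f}=0,
\]
uniformly for $t$ in bounded subsets of $[0,\infty)$. Here, with $\Cat$ denoting Catalan's constant,
\begin{equation}\label{eq:theta}
\ts=2\theta+2\log(2\pi)-\frac{4\Cat}{\pi}+\frac1\pi\int_\T\Big(\frac{\hk(k)^2}{2\Psi(k)}-\frac1{|k|^2}\Big)\dd k .
\end{equation}
\end{theorem}

The proof in~\cite{sur} follows~\cite{gqt} in factoring the potential as $\sqrt\kappa\cdot\sqrt\kappa$. This produces incoming, outgoing, off-diagonal and diagonal operators on auxiliary spaces. Each is compared with its limit through its own list of error terms, and the diagonal one requires an operator-valued inversion. We keep the diagram expansion and the Trotter--Kato theorem, but we do not factor the potential. Three observations replace those comparisons.
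\begin{enumerate}[1.]
\item In momentum space, the repeated collisions of one pair sum to a scalar kernel. Since $|\hk|\le1$, it is bounded by the kernel for $\kappa=\mathbf 1_{\{0\}}$, which is a geometric series.
\item This bound, inserted into the integral equation for the kernel, gives its pointwise limit.
\item One explicit function of a single momentum bounds the norm of every diagram, and it is also the majorant for dominated convergence.
\end{enumerate}
The piecewise constant extension enters only once, after the semigroups are known to converge.

In this form, the diagram expansion is the multiple-scattering series of Watson~\cite{watson} and Faddeev~\cite{faddeev}. The scalar kernel is the two-body $T$-matrix, and its integral equation is the Lippmann--Schwinger equation. The bound between two different pairs is a version of a lemma of Dell'Antonio, Figari and Teta~\cite[Lemma 3.1]{dft}, which we reprove by the usual Schur test.

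The same bound gives tightness, without the time-domain and weighted $L^p$ estimates used in~\cite{tsai,sur}. Tsai's characterization then yields the second result of~\cite{sur}.

\begin{proposition}\label{prop:shf}
As $\e\to0$, the continuous version of $\cZ^\e$ converges in law to $\mathsf{SHF}(\ts)$ in $C(\R^2_\le,\cM)$, equipped with uniform convergence on compact sets.
\end{proposition}

\begin{remark}
The value~\eqref{eq:theta} is the one reached at the end of the proof in~\cite[Section 3]{sur}. In the statement of~\cite[Theorem 1.1]{sur}, the term $\frac{\log2}{2\pi}-\frac{\Cat}{\pi^2}$ is printed without the factor $4\pi$ that it carries in that proof. Once this factor is restored, the two formulas agree.
\end{remark}

\begin{notation}
We write $|\cdot|$ for the Euclidean norm, $\norm\cdot$ for $L^2$ and operator norms, and $\intv n\coloneqq\{1,\dots,n\}$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ does not depend on $\e$, on the resolvent parameter $\lambda$, or on the momenta. Functions are identified with the corresponding multiplication operators. The Fourier transform is $\widehat f(\xi)=(2\pi)^{-n}\int_{\R^{2n}} f(x)e^{\im\xi\cdot x}\dd x$, with $\e^{2n}\sum_x$ in place of the integral on the lattice.
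\end{notation}

Section~\ref{sec:res} describes the limiting and the lattice operators in a common notation and bounds the diagrams. Section~\ref{sec:conv} proves Theorem~\ref{thm:main}, and Section~\ref{sec:shf} proves Proposition~\ref{prop:shf}.

\section{The delta-Bose gas resolvent in momentum space}\label{sec:res}

For $\e>0$, let $\T_\e\coloneqq\e^{-1}\T\subset\R^2$, with addition modulo $2\pi/\e$, and let $\Psi_\e(k)\coloneqq\e^{-2}\Psi(\e k)$. The Fourier transform identifies $\ell^2((\e\Z^2)^n)$ with $L^2(\T_\e^n)$, which we regard as a subspace of $L^2(\R^{2n})$. We include the continuum as the case $\e=0$, with $\T_0\coloneqq\R^2$ and $\Psi_0(k)\coloneqq\frac12|k|^2$. We have
\begin{equation}\label{eq:symbol}
\big|\Psi(k)-\tfrac12|k|^2\big|\lesssim|k|^{2+\delta},\qquad |k|^2\lesssim\Psi(k)\le\tfrac12|k|^2\qquad(k\in\T).
\end{equation}
The upper bounds follow from $0\le x^2/2-(1-\cos x)\le|x|^{2+\delta}$. The lower bound follows from the first estimate near $0$, and elsewhere from the fact that $\Psi$ vanishes only on $2\pi\Z^2$. Thus $\Psi_\e\to\Psi_0$ pointwise, and for $\lambda>0$ the free resolvent satisfies
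\begin{equation}\label{eq:G}
\cG(\xi)\coloneqq\frac1{\lambda+\sum_{l}\Psi_\e(\xi_l)}\lesssim\frac1{\lambda+|\xi|^2}\qquad(\xi\in\T_\e^n,\ \e\ge0).
\end{equation}

A collision of the pair $\alpha=\{i<j\}\subset\intv n$ conserves
\[
p_\alpha(\xi)\coloneqq\big(\xi_i+\xi_j,\ (\xi_l)_{l\notin\alpha}\big)\in\T_\e^{n-1}.
\]
When $\alpha$ is understood, we use the measure-preserving coordinates $k=\xi_i$ and $p=p_\alpha(\xi)$ on $\T_\e^n$, and we write $p=(P,(\xi_l)_{l\notin\alpha})$. The \emph{$\alpha$-operator} with kernel $a$ is
\[
(\cA f)(k,p)\coloneqq\int_{\T_\e}a(k,k';p)f(k',p)\dd k' .
\]
Integration over the fibres of $p_\alpha$, and its formal adjoint, are
\[
(\cS_\alpha f)(p)\coloneqq\int_{\T_\e}f(k,p)\dd k,\qquad\cS_\alpha^*\varphi\coloneqq\varphi\circ p_\alpha .
\]
Either $\xi_i$ or $\xi_j$ may serve as the integration variable on a fibre. If $|a|\le\tau$, then $|\cA f|\le\tau\,\cS_\alpha^*\cS_\alpha|f|$ pointwise.

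A \emph{diagram} is a sequence of pairs $\vec\alpha=(\alpha_1,\dots,\alpha_m)$, $m\ge1$, in which consecutive pairs differ. Both resolvents will have the form
\begin{equation}\label{eq:series}
\cR_\e(\lambda)\coloneqq\cG+\sum_{\vec\alpha}\cG\,\cT_{\alpha_m}\cG\cdots\cT_{\alpha_1}\cG ,
\end{equation}
where $\cT_\alpha$ is an $\alpha$-operator whose kernel we call $a_\e$. For $\e=0$ we take
\begin{equation}\label{eq:a0}
a_0(k,k';p)\coloneqq\frac1{\pi(\log\Lambda-\ts)},\qquad
\Lambda\coloneqq\lambda+\frac14|P|^2+\frac12\sum_{l\notin\alpha}|\xi_l|^2 .
\end{equation}
The delta-Bose semigroup $\cQ^{\intv n,\ts}(t)$ is the strongly continuous semigroup whose Laplace transform, in Fourier variables and for large $\lambda$, is $\cR_0(\lambda)$; see~\cite[Proposition 1.4 and Section 8]{gqt}. To match the notation of~\cite{gqt,sur}, note that restriction to $\{x_i=x_j\}$ becomes $(2\pi)^{-1}\cS_\alpha$ in Fourier variables, so their factor $4\pi/(\log\Lambda-\ts)$ becomes $a_0$.

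For $\e>0$, the identity $\e^{-2}\kappa(x/\e)=(2\pi)^{-2}\int_{\T_\e}\hk(\e k)e^{\im k\cdot x}\dd k$ gives
\[
\lambda+\cH_\e=\cG^{-1}-\sum_\alpha\cV_\alpha ,
\]
where $\cV_\alpha$ is the $\alpha$-operator with kernel $b_\e\hk(\e(k-k'))$, and $b_\e\coloneqq\beta_\e/(4\pi^2)$. In this case we take
\begin{equation}\label{eq:T}
\cT_\alpha\coloneqq\sum_{r\ge0}\cV_\alpha(\cG\cV_\alpha)^r,\qquad\text{so that}\qquad\cT_\alpha=\cV_\alpha+\cV_\alpha\cG\,\cT_\alpha .
\end{equation}
Convergence of this series is checked in Section~\ref{sec:conv}. We first bound the diagrams for arbitrary bounded kernels.

\begin{lemma}\label{lem:bounds}
There is a constant $C_0$, depending only on $\nu$, with the following property. Let $\e\ge0$, $\lambda>0$, $R\ge0$ and $K\in(0,\infty]$. For pairs $\alpha\ne\gamma$ and $i\in\alpha\setminus\gamma$,
\begin{subequations}
\begin{align}
\norm{\ind{|\xi|\ge R}\,\cG\cS_\alpha^*}^2&\le C_0/(\lambda+R^2),\label{eq:end}\\
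\norm{\cS_\alpha\ind{|\xi_i|\le K}\,\cG\cS_\gamma^*}&\le C_0\min\{1,(K^2/\lambda)^{1/4}\}.\label{eq:middle}
\end{align}
\end{subequations}
Consequently, if $\vec\alpha$ is a diagram and each $\cA_l$ is an $\alpha_l$-operator with kernel bounded by $\tau$, then
\begin{equation}\label{eq:diagram}
\norm{\ind{|\xi|\ge R}\,\cG\cA_m\cG\cdots\cA_1\cG}\le\frac{(C_0\tau)^m}{\sqrt{\lambda(\lambda+R^2)}} .
\end{equation}
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:end} is at most
\[
\sup_p\int_{\T_\e}\ind{|\xi|\ge R}\,\cG(k,p)^2\dd k\lesssim\int_{\R^2}\frac{\dd k}{(\lambda+R^2+|k|^2)^2}=\frac{\pi}{\lambda+R^2}.
\]
For any subset $\gamma\subset\intv n$, put $\rho_\gamma\coloneqq(\lambda+\sum_{l\notin\gamma}|\xi_l|^2)^{1/2}$. Note that $\rho_\alpha$ is constant on the fibres of $p_\alpha$. For $i\in\alpha\setminus\gamma$, the bound~\eqref{eq:G} and polar coordinates give
\begin{equation}\label{eq:key}
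\frac{\cG}{\rho_\gamma}\lesssim\frac1{|\xi_i|\,(\rho_\alpha^2+|\xi_i|^2)},\qquad
\int_{|\xi_i|\le K}\frac{\dd\xi_i}{|\xi_i|\,(\rho_\alpha^2+|\xi_i|^2)}=\frac{2\pi}{\rho_\alpha}\arctan\frac K{\rho_\alpha},
\end{equation}
where the integral is taken in $\R^2$. By the Cauchy--Schwarz inequality,
\[
\Big|\int_{|\xi_i|\le K}\varphi(p_\alpha)\,\cG\,\psi(p_\gamma)\dd\xi\Big|^2
\le\int_{|\xi_i|\le K}|\varphi(p_\alpha)|^2\,\frac{\rho_\alpha\cG}{\rho_\gamma}\dd\xi\ \int|\psi(p_\gamma)|^2\,\frac{\rho_\gamma\cG}{\rho_\alpha}\dd\xi .
\]
Integrating first over the fibres of $p_\alpha$, we see from~\eqref{eq:key} that the first factor is $\lesssim\arctan(K/\sqrt\lambda)\norm\varphi^2$. In the same way, using an index in $\gamma\setminus\alpha$, the second is $\lesssim\norm\psi^2$. This proves~\eqref{eq:middle}. Finally,
\[
|\cG\cA_m\cG\cdots\cA_1\cG f|\le\tau^m\,(\cG\cS_{\alpha_m}^*)(\cS_{\alpha_m}\cG\cS_{\alpha_{m-1}}^*)\cdots(\cS_{\alpha_2}\cG\cS_{\alpha_1}^*)(\cS_{\alpha_1}\cG)\,|f| .
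\]
Apply~\eqref{eq:end} to the two outer factors, and~\eqref{eq:middle} with $K=\infty$ to the others.
\end{proof}

\section{Convergence of the resolvent}\label{sec:conv}

From now on, let $\tau\coloneqq1/(C_0n^2)$. There are at most $(n^2/2)^m$ diagrams of length $m$. Hence, when $|a_\e|\le\tau$, the norms of the terms of length $m$ in~\eqref{eq:series} add up to at most $2^{-m}/\lambda$.

\begin{lemma}\label{lem:res}
There are $\lambda_0\ge1$ and $\e_0>0$ such that the following hold for all $\lambda\ge\lambda_0$.
\begin{enumerate}[(a),nosep]
\item For $0\le\e\le\e_0$, the kernel $a_\e$ is well defined and $|a_\e|\le\tau$.
\item For $0<\e\le\e_0$, we have $\cH_\e\ge-\lambda_0$ and $(\lambda+\cH_\e)^{-1}=\cR_\e(\lambda)$.
\item For $f\in C_c(\R^{2n})$, we have $\cR_\e(\lambda)f\to\cR_0(\lambda)f$ in $L^2(\R^{2n})$ as $\e\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:res}]
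We use the Trotter--Kato theorem in the following form~\cite[Theorem III.4.9]{en}. Suppose that strongly continuous semigroups are bounded in norm by $e^{\lambda_0t}$, and that their resolvents at some $\lambda>\lambda_0$ converge strongly to an operator with dense range. Then that operator is the resolvent of a strongly continuous semigroup, and the semigroups converge strongly to it, uniformly on bounded time intervals.

Extend $\cH_\e$ by zero on the orthogonal complement of $L^2(\T_\e^n)$ in $L^2(\R^{2n})$. By (b), $\norm{e^{-t\cH_\e}}\le e^{\lambda_0t}$. By (b), (c) and density, $(\lambda+\cH_\e)^{-1}\to\cR_0(\lambda)$ strongly. For large $\lambda$ the limit is the resolvent of the delta-Bose semigroup. Hence $e^{-t\cH_\e}$ converges strongly to that semigroup, written in Fourier variables.

It remains to pass to the piecewise constant extension. Let $\lfloor x\rfloor_\e$ be the lattice point whose cell contains $x$. Averaging over cells and then taking the lattice Fourier transform gives the contraction
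\[
(\cF_\e f)(\xi)\coloneqq\mathbf 1_{\T_\e^n}(\xi)\,(2\pi)^{-n}\int f(x)e^{\im\xi\cdot\lfloor x\rfloor_\e}\dd x,
\]
and $\cQ_\e^{\intv n,\theta}(t)=\cF_\e^*e^{-t\cH_\e}\cF_\e$. Testing against compactly supported functions shows that $\cF_\e$ and $\cF_\e^*$ converge weakly to the Fourier transform and its inverse. Contractions that converge weakly to a unitary operator converge strongly, and the theorem follows.
\end{proof}

\begin{remark}
The argument also proves that the limiting semigroup exists, so~\cite{gqt} serves only to name it. Indeed, the strong limits $\cR_0(\lambda)$ obey the resolvent identity, and so they have a common range. By~\eqref{eq:diagram}, $\lambda\norm{\cR_0(\lambda)-\cG}\lesssim(\log\lambda-\ts)^{-1}$. Thus $\lambda\cR_0(\lambda)\to\Id$ strongly as $\lambda\to\infty$, and the range is dense.
\end{remark}

We prove Lemma~\ref{lem:res} in the next three subsections.

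\subsection{Boundedness of the two-body kernel}

Fix a pair $\alpha$ and put
\[
g_\e(\lambda,p)\coloneqq\int_{\T_\e}\cG(k,p)\dd k .
\]
Let $\theta_0$ be the right side of~\eqref{eq:theta} with $\hk$ replaced by $1$. It is finite by~\eqref{eq:symbol}.

\begin{lemma}\label{lem:g}
We have $g_\e(\lambda,p)\le g_\e(\lambda,0)$. For fixed $\lambda$ and $p$, with $\Lambda$ as in~\eqref{eq:a0},
\[
\lim_{\e\to0}\big(b_\e^{-1}-g_\e(\lambda,p)\big)=\pi(\log\Lambda-\theta_0).
\]
\end{lemma}

\begin{proof}
By the convexity of $x\mapsto1/x$,
\[
2\cG(k,p)\le\frac1{\lambda+2\Psi_\e(k)}+\frac1{\lambda+2\Psi_\e(P-k)} .
\]
Integrating over $k$ gives the inequality.

For the limit, translate $k$ by $P/2$, which periodicity allows. The denominator of $\cG$ becomes $2\Psi_\e(k)+\Lambda_\e(k)$, where
\[
\Lambda_\e(k)\coloneqq\lambda+\big[\Psi_\e(k+\tfrac P2)+\Psi_\e(k-\tfrac P2)-2\Psi_\e(k)\big]+\sum_{l\notin\alpha}\Psi_\e(\xi_l).
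\]
We have $\Lambda_\e(k)\to\Lambda$ for each $k$. Also $|\Lambda_\e|\le\Lambda$, because the Hessian of $\Psi_\e$ has norm at most one. The denominator is therefore at least $\max\{\lambda,2\Psi_\e(k)-\Lambda\}$. It follows that $(2\Psi_\e+\Lambda_\e)^{-1}-(2\Psi_\e+\Lambda)^{-1}$ tends to zero pointwise and is bounded in modulus by $C(\lambda,p)(1+|k|^2)^{-2}$ on $\T_\e$. Hence $g_\e(\lambda,p)=g_\e(\Lambda,0)+o(1)$.

Next, rescaling and dominated convergence, with the majorant $C|k|^{\delta-2}$ from~\eqref{eq:symbol}, give
\[
g_\e(\Lambda,0)=\int_\T\frac{\dd k}{\e^2\Lambda+2\Psi(k)}
=\int_\T\Big(\frac1{2\Psi(k)}-\frac1{|k|^2}\Big)\dd k+\int_\T\frac{\dd k}{\e^2\Lambda+|k|^2}+o(1).
\]
In polar coordinates, the last integral is
\[
4\int_0^{\pi/4}\log\Big(1+\frac{\pi^2}{\e^2\Lambda\cos^2\phi}\Big)\dd\phi=2\pi|\log\e|-\pi\log\Lambda+2\pi\log(2\pi)-4\Cat+o(1),
\]
since $\int_0^{\pi/4}\log\cos\phi\dd\phi=\frac12\Cat-\frac\pi4\log2$ by~\cite[4.224]{gr}. Now subtract $g_\e$ from $b_\e^{-1}=2\pi(|\log\e|-\theta)+o(1)$.
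\end{proof}

The tail of $\kappa$ enters only through the continuous function $\omega(q)\coloneqq\sum_z\kappa(z)|1-e^{\im q\cdot z}|$. It vanishes at $0$ and satisfies
\begin{equation}\label{eq:omega}
|\hk(q'\pm q)-\hk(q')|\le\omega(q),\qquad
\int_\T\frac{\omega}{\Psi}\dd q\lesssim\sum_z\kappa(z)\int_\T\frac{\min\{2,|q||z|\}}{|q|^2}\dd q<\infty .
\end{equation}
The sum is finite by~\eqref{eq:log}, as the inner integral is $\lesssim\log(2+|z|)$. Since $0\le1-\hk^2\le2\omega$, we obtain
\begin{equation}\label{eq:shift}
\pi(\theta_0-\ts)=\int_\T\frac{1-\hk^2}{2\Psi}\dd q\in[0,\infty).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:res}(a) and (b)]
Choose $\lambda_0\ge1$ with $\pi(\log\lambda_0-\theta_0)>1/\tau$. Then $0<a_0\le\tau$ for $\lambda\ge\lambda_0$, by~\eqref{eq:shift}. Since $g_\e(\lambda,p)\le g_\e(\lambda_0,0)$, Lemma~\ref{lem:g} provides $\e_0>0$ such that
\begin{equation}\label{eq:gap}
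b_\e^{-1}-g_\e(\lambda,p)\ge1/\tau\qquad\text{for all }0<\e\le\e_0,\ \lambda\ge\lambda_0,\ p\in\T_\e^{n-1}.
\end{equation}
Because $|\hk|\le1$, the kernel of $\cV_\alpha(\cG\cV_\alpha)^r$ is bounded by $b_\e(b_\e g_\e)^r$. So the kernels in~\eqref{eq:T} are uniformly summable for each $\e$, and $|a_\e|\le(b_\e^{-1}-g_\e)^{-1}\le\tau$. This proves (a).

For (b), write $\cR=\cR_\e(\lambda)$. Let $\cG\cW_\alpha$ be the sum of the terms of~\eqref{eq:series} with $\alpha_m=\alpha$. The operator $\cW_\alpha$ is bounded, since $\cG^{-1}$ is bounded for $\e>0$. By the definition of a diagram,
\[
\cR=\cG+\sum_\alpha\cG\cW_\alpha,\qquad\cW_\alpha=\cT_\alpha(\cR-\cG\cW_\alpha).
\]
Inserting~\eqref{eq:T} in the second identity gives $\cW_\alpha=\cV_\alpha(\cR-\cG\cW_\alpha)+\cV_\alpha\cG\cW_\alpha=\cV_\alpha\cR$. The first identity now reads $(\lambda+\cH_\e)\cR=\Id$. A surjective self-adjoint operator is invertible, so $\cR=(\lambda+\cH_\e)^{-1}$. As this holds for every $\lambda\ge\lambda_0$, we get $\cH_\e\ge-\lambda_0$.
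\end{proof}

\subsection{Convergence of the two-body kernel}

\begin{lemma}\label{lem:a}
For fixed $\lambda\ge\lambda_0$, $k,k'\in\R^2$ and $p\in\R^{2(n-1)}$, we have $a_\e(k,k';p)\to a_0(k,k';p)$ as $\e\to0$.
\end{lemma}

\begin{proof}
For $q\in\T$, put $y(q)\coloneqq a_\e(q/\e,k';p)$ and
\[
\mu_\e(\mathrm{d}q)\coloneqq\frac{\cG(q/\e,p)}{\e^2}\dd q=\frac{\dd q}{\e^2\lambda+\Psi(q)+\Psi(\e P-q)+\sum_{l\notin\alpha}\Psi(\e\xi_l)} .
\]
The measure $\mu_\e$ has mass $g_\e=g_\e(\lambda,p)$. Its density is at most $1/\Psi$ and tends to $1/(2\Psi)$ on $\T\setminus\{0\}$. We know that $|y|\le\tau$, and~\eqref{eq:T} says that
\begin{equation}\label{eq:LS}
y(q)=b_\e\,\hk(q-\e k')+b_\e\int_\T\hk(q-q')\,y(q')\,\mu_\e(\mathrm{d}q').
\end{equation}
We claim that $y$ is nearly proportional to $\hk$, in the sense that
\begin{equation}\label{eq:two}
|y(q)-\hk(q)y(0)|\lesssim\min\{\omega(q),b_\e\}.
\end{equation}
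Indeed, the difference on the left is the right side of~\eqref{eq:LS} with each $\hk(q-\cdot)$ replaced by $\hk(q-\cdot)-\hk(q)\hk(\cdot)$. By~\eqref{eq:omega},
\[
|\hk(q-q')-\hk(q)\hk(q')|\le2\min\{\omega(q),\omega(q')\}.
\]
Using $\omega(q)$ gives the bound $2b_\e(1+\tau g_\e)\,\omega(q)$, which is at most $2\tau\omega(q)$ by~\eqref{eq:gap}. Using $\omega(q')\le 2$ in the first term and $\omega(q')$ in the integral gives the bound $2b_\e(2+\tau\int_\T\omega/\Psi)$. This proves~\eqref{eq:two}.

Now set $q=0$ in~\eqref{eq:LS}, divide by $b_\e$, and subtract $y(0)\int\hk^2\dd\mu_\e$ from both sides:
\[
\Big(b_\e^{-1}-g_\e+\int_\T(1-\hk^2)\dd\mu_\e\Big)\,y(0)=\hk(\e k')+\int_\T\hk\,\big(y-\hk\,y(0)\big)\dd\mu_\e .
\]
Dominated convergence applies to both integrals, with majorant $C\omega/\Psi$. The right side tends to $1$ by~\eqref{eq:two}, since $b_\e\to0$. The bracket on the left tends to $\pi(\log\Lambda-\ts)>0$, by Lemma~\ref{lem:g} and~\eqref{eq:shift}. Hence $y(0)\to a_0$. By~\eqref{eq:two} again, $a_\e(k,k';p)=y(\e k)$ has the same limit.
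\end{proof}

\subsection{Convergence of the diagrams}

\begin{proof}[Proof of Lemma~\ref{lem:res}(c)]
The series~\eqref{eq:series} converges in norm uniformly in $\e\in[0,\e_0]$, so it is enough to treat one diagram $\vec\alpha$. Define functions on $\T_\e^n$ by
\[
u_0^\e\coloneqq f,\qquad u_l^\e\coloneqq\cT_{\alpha_l}\cG u_{l-1}^\e\quad(1\le l\le m),
\]
and set $\alpha_0\coloneqq\emptyset$. We show by induction that, for some $M_l$ independent of $\e\in[0,\e_0]$,
\begin{equation}\label{eq:induction}
|u_l^\e|\le M_l/\rho_{\alpha_l}\ \text{ on }\T_\e^n,\qquad\text{and}\qquad u_l^\e(\xi)\to u_l^0(\xi)\ \text{ for every }\xi\in\R^{2n}.
\end{equation}
This is clear for $l=0$. For $l\ge1$, the value $u_l^\e(\xi)$ is the integral of $a_\e\,\cG\,u_{l-1}^\e$ over the points $\xi'$ in the fibre of $p_{\alpha_l}$ through $\xi$. Choose $i\in\alpha_l\setminus\alpha_{l-1}$, and parametrize the fibre by $\xi_i'\in\T_\e\subset\R^2$. By~\eqref{eq:key}, the modulus of the integrand is
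\[
\lesssim\frac{\tau M_{l-1}}{|\xi_i'|\,\big(\rho_{\alpha_l}(\xi)^2+|\xi_i'|^2\big)} .
\]
This majorant does not depend on $\e$, and its integral over $\R^2$ is $\pi^2\tau M_{l-1}/\rho_{\alpha_l}(\xi)$. That gives the bound in~\eqref{eq:induction}. For fixed $\xi$ and $\xi_i'$, no reduction modulo $2\pi/\e$ occurs once $\e$ is small, so $p_{\alpha_l}(\xi)$ and $\xi'$ no longer depend on $\e$. The integrand therefore converges pointwise, by Lemma~\ref{lem:a} and the induction hypothesis. Dominated convergence completes the induction.

By~\eqref{eq:induction}, the functions $\cG u_m^\e$ are uniformly bounded and converge pointwise, so they converge in $L^2$ on every ball $\{|\xi|<R\}$. By~\eqref{eq:diagram}, their $L^2$ norms outside that ball are at most $\norm f/R$ for all $\e\in[0,\e_0]$. Hence they converge in $L^2(\R^{2n})$.
\end{proof}

The proofs of Lemma~\ref{lem:res} and Theorem~\ref{thm:main} are now complete.

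\section{Convergence to the SHF}\label{sec:shf}

Test functions in this section are real. The kernels $\cZ^\e$ are independent over time intervals with disjoint interiors, and the Markov property of the walk gives $\cZ^\e_{t_0,t_1}\cZ^\e_{t_1,t_2}=\cZ^\e_{t_0,t_2}$. For even $n$ and $\e\le\e_0$, Lemma~\ref{lem:res}(b) gives
\begin{equation}\label{eq:moment}
\E\langle h,\cZ^\e_{s,t}h'\rangle^n\le e^{\lambda_0(t-s)}\norm h^n\norm{h'}^n ,
\end{equation}
where $\lambda_0$ and $\e_0$ depend on $n$. The kernels are non-negative, so replacing the test functions by their moduli justifies each use of Fubini's theorem below.

We start with tightness. As in~\cite{tsai}, we use the fact that a centered moment contains only diagrams in which every particle collides. Here the resulting gain is supplied by the cutoff in~\eqref{eq:middle}.

\begin{lemma}\label{lem:tight}
Let $h,h'\in C_c^\infty(\R^2)$, let $n\ge4$ be even, and let $J$ be a bounded interval. Put $X_{s,t}\coloneqq\langle h,\cZ^\e_{s,t}h'\rangle$. Uniformly over $\e\le\e_0$ and over $s\le t$ and $s'\le t'$ in $J$,
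\[
\E|X_{s,t}-X_{s',t'}|^n\lesssim\big(|s-s'|+|t-t'|\big)^{n/32}.
\]
\end{lemma}

\begin{proof}
By passing through $(\min\{s,s'\},\max\{t,t'\})$, we may vary one endpoint at a time. Since the walk is symmetric, $\{\cZ^\e_{s,t}(x,x')\}$ and $\{\cZ^\e_{-t,-s}(x',x)\}$ have the same law, so we may take $s=s'$. By~\eqref{eq:moment}, it then suffices to treat $t'=t+1/\lambda$ with $\lambda>\lambda_0$.

Replace $h$ and $h'$ by their cell averages and work on the lattice. The difference quotients of $h'$ are bounded in $\ell^2$ uniformly in $\e$, so $\norm{\,|\xi|\widehat{h'}\,}\lesssim1$. Let $K\coloneqq\lambda^{1/4}$, and define the real function $\varphi$ by $\widehat\varphi\coloneqq\ind{|\xi|\le K}\widehat{h'}$. With $\cP_r\coloneqq e^{r\mathcal L_\e}$, we have
\begin{gather*}
X_{s,t+r}-X_{s,t}=Y_r+\langle h,\cZ^\e_{s,t+r}(h'-\varphi)\rangle+\langle h,\cZ^\e_{s,t}(\cP_r\varphi-h')\rangle,\\
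Y_r\coloneqq\langle h,\cZ^\e_{s,t}(\cZ^\e_{t,t+r}-\cP_r)\varphi\rangle .
\end{gather*}
Here $\norm{h'-\varphi}\lesssim1/K$ and $\norm{\cP_r\varphi-\varphi}\lesssim rK^2$. By~\eqref{eq:moment}, for $r\le2/\lambda$ the two terms after $Y_r$ have $n$-th moments $\lesssim\lambda^{-n/4}$.

For $I\subset\intv n$, let $\cH_\e^I$ be obtained from $\cH_\e$ by keeping only the interactions of the pairs $\alpha\subset I$. Independence gives
\[
\E Y_r^n=\Big\langle e^{-(t-s)\cH_\e}h^{\otimes n},\ \sum_{I\subset\intv n}(-1)^{n-|I|}e^{-r\cH_\e^I}\varphi^{\otimes n}\Big\rangle .
\]
The proof of Lemma~\ref{lem:res}(b) applies to $\cH_\e^I$, with~\eqref{eq:series} restricted to pairs in $I$. After a Laplace transform in $r$, inclusion--exclusion leaves exactly the diagrams whose pairs cover $\intv n$. Therefore
\[
\int_0^\infty e^{-\lambda r}\,\E Y_r^n\dd r\lesssim\sum_{\vec\alpha:\ \alpha_1\cup\dots\cup\alpha_m=\intv n}\norm{\cG\,\cT_{\alpha_m}\cG\cdots\cT_{\alpha_1}\cG\,\widehat\varphi^{\,\otimes n}} .
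\]
Such a diagram has at least $n/2-1\ge n/4$ indices $l\ge2$ for which $\alpha_l$ contains a particle $i\notin\alpha_1\cup\dots\cup\alpha_{l-1}$. The multiplier $\ind{|\xi_i|\le K}$ fixes $\widehat\varphi^{\,\otimes n}$ and commutes with $\cG,\cT_{\alpha_1},\dots,\cT_{\alpha_{l-1}}$. It can thus be inserted immediately to the right of $\cT_{\alpha_l}$. By~\eqref{eq:middle}, each insertion improves the bound~\eqref{eq:diagram} by a factor $(K^2/\lambda)^{1/4}=\lambda^{-1/8}$. The sum above is therefore $\lesssim\lambda^{-1-n/32}$. As $Y_r^n\ge0$, we conclude that
\begin{equation}\label{eq:average}
\lambda\int_0^{2/\lambda}\E|X_{s,t+r}-X_{s,t}|^n\dd r\lesssim\lambda^{-n/32}.
\end{equation}
To remove the time average, use
\[
|X_{s,t'}-X_{s,t}|^n\le2^n\big(|X_{s,u}-X_{s,t}|^n+|X_{s,u}-X_{s,t'}|^n\big).
\]
Take expectations, average over $u\in[t',t'+1/\lambda]$, and apply~\eqref{eq:average} at $t$ and at $t'$.
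\end{proof}

Take $n>64$. By~\eqref{eq:moment} and Kolmogorov's criterion, applied to $(s,t)\mapsto X_{s,\max\{s,t\}}$, the processes $X$ have continuous versions, and these are tight in $C(\R^2_\le,\R)$.

Choose a countable set $D$ of non-negative functions in $C_c^\infty(\R^2)$ such that the products $h\otimes h'$, with $h,h'\in D$, separate the measures in $\cM$, and such that the indicator of each ball lies below some member of $D$. Locally bounded sets of measures are vaguely relatively compact. Hence $\mu\mapsto(\langle h,\mu h'\rangle)_{h,h'\in D}$ is a homeomorphism of $\cM$ onto a closed subset of $\R^{D\times D}$. It follows that, for small $\e$, the processes $\cZ^\e$ have continuous versions which are tight in $C(\R^2_\le,\cM)$.

The Chapman--Kolmogorov property is checked by a second moment computation, as in~\cite{tsai,sur}.

\begin{lemma}\label{lem:ck}
Every limit point $\cZ$ of $\cZ^\e$ as $\e\to0$ satisfies Definition~\ref{def:shf}(ii).
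\end{lemma}

\begin{proof}
Let $v\in C_c(\R^2)$ be a probability density, let $v_\ell\coloneqq\ell^2v(\ell\,\cdot)$, and let $U_\ell$ be convolution with $v_\ell$. Take $h,h'\in D$ and $\zeta\in C_c(\R^2)$ with $0\le\zeta\le1$, and put
\[
\Delta_{\ell,\zeta}(\cZ)\coloneqq\int h(x)\,\cZ_{t_0,t_1}(\mathrm{d}x,\mathrm{d}y)\,\zeta(y)v_\ell(y-y')\,\cZ_{t_1,t_2}(\mathrm{d}y',\mathrm{d}x')\,h'(x')-\langle h,\cZ_{t_0,t_2}h'\rangle .
\]
The integrand is continuous with compact support, so $\Delta_{\ell,\zeta}$ is a continuous functional. Moreover, $\Delta_{\ell,\zeta}(\cZ^\e)=\langle h,\cZ^\e_{t_0,t_1}(\zeta U_\ell-\Id)\cZ^\e_{t_1,t_2}h'\rangle$. Independence, Theorem~\ref{thm:main} and Fatou's lemma give
\[
\E\,\Delta_{\ell,\zeta}(\cZ)^2\le\big\langle\cQ^{\intv2,\ts}(t_1-t_0)h^{\otimes2},\ (\zeta U_\ell-\Id)^{\otimes2}\,\cQ^{\intv2,\ts}(t_2-t_1)h'^{\otimes2}\big\rangle .
\]
Let $\zeta\uparrow1$. By monotone convergence and Fatou's lemma, the inequality persists for $\zeta=1$. In particular, $\cZ_{t_0,t_1}\bullet_{v_\ell}\cZ_{t_1,t_2}$ is almost surely locally finite. For $\zeta=1$ the right side tends to zero as $\ell\to\infty$, because $U_\ell\to\Id$ strongly. Since $h,h'\in D$ were arbitrary, this gives vague convergence in probability.
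\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shf}]
Let $\cZ$ be a limit point of $\cZ^\e$ as $\e\to0$. It inherits properties (i) and (iii) of Definition~\ref{def:shf}, and Lemma~\ref{lem:ck} gives (ii). For test functions in $C_c(\R^2)$, property (iv) follows from Theorem~\ref{thm:main}, with uniform integrability supplied by~\eqref{eq:moment}. For $s<t$, the operator $\cQ^{\intv n,\ts}(t-s)$ has a non-negative integral kernel~\cite[Section 2]{gqt}. That kernel is therefore the density of the measure $\E\,\cZ_{s,t}^{\otimes n}$, and Fubini's theorem extends (iv) to test functions in $L^2(\R^2)$.

Thus every limit point is an $\mathsf{SHF}(\ts)$. By~\cite[Theorem 1.3]{tsai} they all have the same law, and tightness gives convergence of the whole family.
\end{proof}

\end{document}
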